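\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MD}{\mathcal{M}sph^D_{g,n}(\vec\theta)}
\newcommand{\MC}{\mathcal{M}sph^C_{g,n}(\vec\theta)}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{(Step #1).}}

\begin{document}

\title{Connected Components of Moduli Spaces of Dihedral Spherical Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lu and Xu computed the dimensions of the moduli spaces of strict dihedral and of co-axial cone spherical surfaces. We study the connected components of these spaces when at least two cone angles are multiples of $2\pi$. In genus at least three, the strict dihedral space is connected whenever the other angles avoid an explicit family of hyperplanes. In genus at least two, we list all components of the co-axial space, for arbitrary values of the other angles. The proofs encode strip decompositions as weighted ribbon graphs and use one handle to imitate a cone point of angle $4\pi$.
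\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{cone spherical surface} is a closed oriented surface of genus $g$ with a metric of curvature one and labeled cone points of angles $2\pi\theta_1,\dots,2\pi\theta_n$, where $\theta_i\ne1$. The global shape of the moduli space of such surfaces is known in few cases. It can have many connected components \cite{MP}, and it has been described for tori with one cone point \cite{EMP}.

A surface is \emph{dihedral} if its monodromy preserves a pair of antipodal points. It is \emph{co-axial} if some such pair is fixed pointwise, and \emph{strict dihedral} otherwise. These surfaces come from differentials with real periods \cite{CWWX,SCLX}, and their possible angles are known \cite{Er,GT}. Write $\MC$ and $\MD$ for the two moduli spaces, with the Lipschitz topology of \cite{EMP}. Let $M_E$ be the number of integers in $\vec\theta$. The main theorem of Lu and Xu \cite{LX} gives, for $g>0$, the dimension $2M_E+2g-1$ of $\MC$ and the maximal dimension $2M_E+M_O+2g-2$ of $\MD$. Here $M_O$ is the number of half-integers in $\vec\theta$, rounded down to an even number. They also single out the connected components as a subject for further study.

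We refine their dimension count to a count of components. Put $M_N=n-M_E$ and
\[
K=\sum_{\theta_i\in\ZZ}(\theta_i-1)-2g+2-M_N .
\]
We assume $K\ge0$ and $K+M_N>0$, since otherwise the spaces in the theorem are empty. A \emph{sign vector} is a choice of $\epsilon_i=\pm1$ for each non-integer $\theta_i$ such that
\[
K_\pm=\tfrac12\Big(K\mp\sum\epsilon_i\theta_i\Big)
\]
are non-negative integers. A \emph{pairing} for $\epsilon$ is an involution $\tau$ of these indices with $\theta_{\tau i}=\theta_i$ and $\epsilon_{\tau i}=-\epsilon_i$. If $M_N=0$, we allow the empty sign vector and the empty pairing.

\begin{theorem}\label{thm:main}
Suppose $M_E\ge2$.
\begin{enumerate}
\item Let $g\ge3$. If $\vec\theta$ has no sign vector and contains at most one half-integer, then $\MD$ is non-empty and connected, of dimension $2M_E+2g-2$.
\item Let $g\ge2$. Then $\MC$ is a disjoint union of open sets indexed by the sign vectors modulo $\pm1$. Every component has dimension $2M_E+2g-1$. The components belonging to $\pm\epsilon$ are as follows.
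\begin{enumerate}
\item If $M_E=2$ and the two integers are equal, there is one hyperelliptic component for each pairing. Otherwise there is none.
\item If all integers in $\vec\theta$ are odd and $K_+,K_-\le1$, there are two other components, distinguished by a spin parity. The only exception is $g=2$ with integers $(3,3)$. In that case, and in all remaining cases, there is exactly one other component.
\end{enumerate}
\end{enumerate}
\end{theorem}

The conditions on $\vec\theta$ in (1) hold when the non-integer angles avoid a locally finite union of hyperplanes. They also hold when all $\theta_i$ are integers and $\sum(\theta_i-1)$ is odd. If there is no sign vector but there are several half-integers, our proof shows that the surfaces whose non-integer cone points are all poles form a connected set.

The assumption $M_E\ge2$ matters. A co-axial surface with $M_E=1$ cannot change the gluing pattern of its strip decomposition, so there is one component for each pattern. Compare the tori of odd angle in \cite{EMP} and the trees counted in \cite{LS}.

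Components of strata of differentials were classified by Kontsevich--Zorich \cite{KZ} and Boissy \cite{Bo}, and under vanishing conditions on sums of residues by Lee--Wong \cite{LW}. The closest result with fixed residues is that of Chen, Gendron, Prado and Tahar \cite{CGPT}, for generic residues in genus zero. The general case is \cite[Problem 5.2]{CY}. Our setting has two further features. All periods must stay real, as in \cite{KLS}. The residues are usually resonant, because the $K$ smooth poles all have the same angle.

\medskip\noindent\textbf{Remark.} We do not classify the components of $\MD$ when sign vectors exist or when half-integer cone points lie on the equator. Lower genera are not treated either, except that the proofs work in one genus less if some $\theta_i=2$. There is then one component in (1), and one for each $\pm\epsilon$ in (2).

\medskip
The proof runs as follows. Twists and slides from \cite{LX} change a strip decomposition by flips, and we use them to reduce to two zeros. Reality of periods forbids some flips, but Proposition \ref{prop:ear} obtains the ones we need by a detour. We may then remove an edge and deform what remains as a surface of lower genus. A Euclidean algorithm gives this surface a cone point of angle $4\pi$, and such surfaces are connected directly.

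Several ingredients have known models. Our chords and handles are the surgeries of \cite{KZ}, our necklaces are the homologous saddle connections of \cite{EMZ}, and the number $\kappa$ below is a version of the rotation number of \cite{Bo}. The parity obtained by gluing poles follows \cite{Bo,CGPT}.

\begin{itemize}
\item Section \ref{sec:pre} translates surfaces into weighted graphs.
\item Section \ref{sec:def} develops the deformations.
\item Section \ref{sec:two} treats surfaces with two zeros.
\item Section \ref{sec:count} counts the components.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Foliated surfaces}
A dihedral surface is \emph{foliated} once an invariant antipodal pair is chosen. Poles, meridians and the equator are then pulled back from the sphere. In the co-axial case we choose an ordered pair of fixed points, which colors the poles black and white. A cone point that is not a pole is a \emph{zero}. Zeros with non-integer $\theta_i$ occur only in the strict case. They are half-integer and even in number \cite[Section 3]{LX}.

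Call a foliated surface \emph{regular} if its zeros are exactly the integer cone points. The \emph{order} of a zero is $\theta_i-1$. By the Poincar\'e--Hopf formula, a regular surface has $K$ smooth poles.

Until Section \ref{sec:count} we allow more general data. We fix a labeled set $V$ of poles with angles $2\pi b_v>0$, and labeled zeros of orders $a_1,\dots,a_M\ge0$. A zero of order $0$ is a marked point. There are two cases.
\begin{itemize}
\item[(C)] The surfaces are co-axial, and the colors of the poles are fixed.
\item[(D)] No choice of signs gives $\sum_{v\in V}\pm b_v=0$.
\end{itemize}
Arguments for (D) may use results for (C), but never the reverse.

\subsection{Maps}
A surface is \emph{generic} if no meridian segment joins two zeros. Generic surfaces are dense, and the meridians from the zeros, called \emph{separatrices}, cut such a surface into bigons \cite[Section 4]{LX}. We record this as a ribbon graph with vertex set $V$. It has one edge $e$ for each bigon, weighted by the width $w_e$, and one face with $2a_j+2$ sides for each zero.

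For a graph $G$, let $W(G)$ be the polytope of non-negative weights whose sum at each vertex $v$ is $b_v$. Loops count twice. Call $G$ \emph{feasible} if $W(G)$ has a strictly positive point. A \emph{map} is a connected feasible ribbon graph. In (C) every edge must join black to white. In (D) every feasible graph on $V$ has a non-bipartite component.

Let $G$ be a map with faces of even length. A surface with graph $G$ is given by positive weights and by the position of each zero along its meridians. These surfaces form a connected open set, of dimension $2M+2g-1$ in (C) and $2M+2g-2$ in (D). Write $G\approx G'$ if the sets of $G$ and $G'$ lie in the same component.

A map stays feasible under a small change of the $b_v$, provided that the change is balanced between the two colors if the map is bipartite. This gives a criterion that we use throughout. \emph{A union of disjoint maps remains feasible after adding edges, if the new edges carry positive weights that balance at each bipartite map.}

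An edge $e$ is \emph{deletable} if $G-e$ is a map. A deletable edge between two different faces is a \emph{chord}. If both sides $e,\bar e$ of an edge lie in one face, $k_G(e)$ or $k(e)$ denotes the number of sides between them. We specify which of the two arcs is meant when it matters.

\subsection{Necklaces and flips}
A \emph{necklace} is a set of edges $f_0,\dots,f_m$ whose removal leaves maps $T_0,\dots,T_m$, the \emph{blocks}, with the following properties. The edge $f_i$ goes from $T_i$ to $T_{i+1}$, cyclically. All blocks are bipartite, except $T_0$ in case (D). Each bipartite block is entered at a white vertex and left at a black one. The edges of a necklace have a common weight, its \emph{flux}.

\begin{lemma}\label{lem:facet}
Let $Q$ be the set of edges vanishing on a facet of $W(G)$. In (D), assume that some integer tangent vector of $W(G)$ equals $1$ on $Q$. Then $Q$ is a necklace.
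\end{lemma}
\begin{proof}
Let $\beta$ count the bipartite components of $G-Q$. Comparing dimensions gives $|Q|=\beta$ in (C) and $|Q|=\beta+1$ in (D). So $G-Q$ has at least $|Q|$ components. A bipartite one contains ends of $Q$ of both colors. Any other contains an even number of ends, as we see by summing the tangent vector over its vertices. Hence there are exactly $|Q|$ components, with two ends each.
\end{proof}

Let $H\subset G$ be a feasible spanning subgraph. Cut the surface along $H$ and turn each boundary circle forward by one side. Every end of an edge outside $H$ moves to the next corner of $H$. Denote the result by $\rot_HG$. It has the same face lengths. It is feasible, since all ends at a bipartite component change color. If $H$ is the complement of a necklace, we call $\rot_H$ and its inverse the \emph{flips} of that necklace.

An edge of a necklace borders two different faces exactly when, in each block, the two ends lie in the same face of the block. In that case the whole necklace runs between these two faces, and the genus of $G$ is the sum of the genera of the blocks. The two ends divide a face of each block into two arcs, called \emph{windows}. A flip shifts the windows by one side.

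In a map with one face, exactly one block of a necklace has two faces. If all other blocks are bipartite, we call the necklace an \emph{ear} and number the two-faced block $T_0$. In (C) every necklace of such a map is an ear. The boundary of the face reads
\begin{equation}\label{eq:word}
F'\;f_0L_1f_1\cdots L_mf_m\;F''\;\bar f_mR_m\cdots\bar f_1R_1\bar f_0 .
\end{equation}
Here $F',F''$ are the faces of $T_0$, and $L_i,R_i$ are arcs of $T_i$ of odd length.

\section{Decompositions and deformations}\label{sec:def}

\subsection{Twisting}
Consider a map with faces of even length. When a zero is off the equator, every second separatrix from it crosses the equator. We call the corresponding corners \emph{inner}, and the choice between the two classes of corners the \emph{sign} of the face. Sliding the zero changes its sign.

The equator is a union of circles. It crosses every edge once and passes from edge to edge through inner corners. An edge is \emph{odd} if its two inner corners are at different ends, and \emph{even} otherwise. Changing the sign of a face changes the parity of exactly those edges that separate it from another face. An edge with both sides in one face is odd if and only if $k(e)$ is odd. A circle is \emph{essential} if it crosses an odd edge. Every other circle surrounds a single vertex.

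More generally, a \emph{transversal} is a closed curve that passes from edge to edge through corners and crosses no edge twice. Its length $\ell$ is the sum of the weights it crosses. Separatrices reach it from its two sides, in finite sets $A,A'\subset\mathbb R/\ell\ZZ$. Cutting along it and regluing with a shift $t\notin A-A'$ gives a weighted map $G_t$. For an equator circle this is the twist of \cite{LX}. It is a path of surfaces, along which the odd edges on the circle change weight at speed $\pm1$. For other transversals it is only an operation on maps.

Call a necklace \emph{admissible} if its edges are odd for some choice of signs. Every necklace between two different faces is admissible.

\begin{lemma}\label{lem:twist}
Start from generic weights.
\begin{enumerate}
\item As $t$ varies, $G_t$ changes by flips of necklaces.
\item Suppose $\ell$ has derivative $1$ along some integer tangent vector of $W(G)$. Then one of these necklaces is a single edge. In (C) this applies to every non-separating transversal.
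\item The relation $\approx$ is generated by the flips of admissible necklaces.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Lambda$ be the group of affine functions on $W(G)$ generated by the $w_e$. Choose weights at which evaluation is injective on $\Lambda$.

(1). Edges that vanish at the same time have the same weight function. They therefore define a facet, and Lemma \ref{lem:facet} applies. When two separatrices pass each other, the thin bigon between them reappears with both ends turned by one corner.

(2). The hypothesis makes $\Lambda/\ell\ZZ$ torsion-free. Choose a translation-invariant total order on it, and regard $A,A'$ as subsets. Then $\max A-\min A'$ has only one representation as an element of $A-A'$. In (C), integer tangent vectors are the cycles of $G$, with edges oriented from black to white. The derivative of $\ell$ along a cycle is its intersection number with the transversal.

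(3). The edges of an admissible necklace have equal weights, so they lie on one circle. A twist flips the necklace, and reversing all signs gives the opposite flip.

Conversely, the non-generic surfaces form a locally finite union of hyperplanes in period coordinates. Choose a path that crosses one hyperplane at a time. At a crossing the vanishing widths are proportional, so for each choice of signs they are all odd or all even. The corresponding meridian segments thus join the same zeros in the same way. After sliding these zeros apart, the segments cross the equator, and the crossing is a twist.
\end{proof}

\begin{lemma}\label{lem:carry}
Let $T$ be a block of a necklace of $G$, with $T=T_0$ in (D). If all edges outside $T$ are even, every twist of $T$ along its equator extends to $G$, and $T$ remains a block. In particular, if the necklace borders two faces and $T\approx T'$, then $G\approx G'$, where $T'$ is a block of a necklace of $G'$ between the same faces.
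\end{lemma}
\begin{proof}
Make the flux small. The essential circles of $G$ are those of $T$, lengthened by at most one thin bigon. A twist carries each thin bigon along with the separatrix of $T$ beside it. If the necklace borders two faces, any signs on $T$ extend so that all edges outside $T$ are even. Now apply Lemma \ref{lem:twist}(3).
\end{proof}

\subsection{Cutting along the equator}
In case (D), call a choice of signs \emph{connected} if the essential circles do not disconnect the surface. This holds when the even edges connect all faces, and so it always holds for one face. Let $s\ge1$ be the number of essential circles. Cut along them and cap the $2s$ boundary circles with conical hemispheres. We obtain a co-axial surface $Y$ of genus $g-s$ with the same zeros. We color its $2s$ new poles white.

\begin{lemma}\label{lem:cut}
Fix connected signs on $G$.
\begin{enumerate}
\item If $Y\approx Y'$, then $Y'$ is obtained by cutting some $G'\approx G$. A deletable edge of $Y'$ gives one of a suitable $G'$, with the same adjacent faces and the same $k$.
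\item If $s\ge2$, twisting gives a map $G'$ with odd edges $e_1,e_2$ such that $G'-e_1-e_2$ is a map.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Along a path from $Y$ to $Y'$, rescale the developing maps so that all zeros stay in the black hemisphere. Then remove the caps and reglue. A single thin bigon remains single for a generic gluing.

(2). The weights of $Y$ admit an integer variation that lengthens one circle by $1$ and shortens another by $1$. Apply Lemma \ref{lem:twist}(2) to both circles. Every edge cut contains an even number of odd edges from each circle, so deleting $e_1,e_2$ does not disconnect the graph.
\end{proof}

\subsection{Merging zeros}

\begin{lemma}\label{lem:merge}
Let $M\ge2$, with $g\ge1$ in (C) and $g\ge2$ in (D). Then every map is equivalent to a map with a chord.
\end{lemma}
\begin{proof}
Choose an edge between two faces and signs that make it odd. Twist until it vanishes. This gives, in any genus, a necklace $Q$ between two faces. We use induction on $M$.

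In (C), choose a block $T$ of positive genus. If it has several faces, apply induction and Lemma \ref{lem:carry}. Otherwise choose an ear of $T$ and write its face as in \eqref{eq:word}.

Suppose a window of $Q$ in $T$ has length at most $|F'|+1$. Flip $Q$ until this window ends with $f_0$. Then $Q$ can carry the flux of $f_0$, so $f_0$ is a chord. The same works for $F''$ and $f_m$.

In the remaining case $m\ge1$, and we can place $f_mF''\bar f_m$ in one window and $\bar f_0F'f_0$ in the other. The loops dual to $f_0$ and $f_m$ are then homologous, non-separating, and based at different zeros. Put one of these zeros on one side of the equator and all other zeros on the opposite side. The two sides carry a common nonzero homology class, so some equator circle is non-separating. Lemma \ref{lem:twist}(2) gives a chord.

In (D), choose connected signs for which all edges outside $T_0$ are even. If $s<g$, apply (C) to $Y$. If $s=g$, the other blocks are planar and $T_0$ has genus $g$. If $T_0$ has several faces, use induction. If it has one, Lemmas \ref{lem:cut}(2) and \ref{lem:carry} give it a deletable edge. Flip $Q$ until the two sides of this edge lie in different windows.
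\end{proof}

\begin{corollary}\label{cor:two}
Under the same genus assumptions, let all $a_j\ge1$ and fix $i$. Adding chords gives a surjection from the classes with orders $(a_i,\sum_{j\ne i}a_j)$ to the classes with orders $(a_1,\dots,a_M)$.
\end{corollary}
\begin{proof}
Splitting a face by a chord is well defined on classes, by Lemma \ref{lem:carry} and flips of the chord. It suffices to show that every class has a chord between any two prescribed faces. By Lemmas \ref{lem:merge} and \ref{lem:carry}, the class contains a one-face map with $M-1$ chords added. These chords form a tree on the set of faces. Take the path joining the two given faces in this tree. Flipping its first chord until its second chord borders the first face shortens the path.
\end{proof}

\subsection{Flipping ears}
From now until Section \ref{sec:count} there are two zeros, of orders $1\le a_1\le a_2$. Put $a=a_1$, $d=\gcd(a_1,a_2)$ and $N=a_1+a_2+1$. Let $U$ be a one-face map with $N$ edges. Any window of $2a+1$ sides can be cut off by a chord $c$, and all the maps $U+c$ are equivalent. Write $U\sim U'$ if $U+c\approx U'+c'$. By Lemma \ref{lem:merge}, it suffices to study $\sim$. If an edge $f$ of $U$ is a chord of $U+c$, then $U\sim U+c-f$. We call this an \emph{exchange}.

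\begin{proposition}\label{prop:ear}
Flipping an ear of $U$ gives a map $U'\sim U$.
\end{proposition}
\begin{proof}
An odd ear is admissible, and Lemma \ref{lem:carry} applies. So assume that $|F'|$ and $|F''|$ in \eqref{eq:word} are even. Write $|L_i|=2u_i-1$ and $|R_i|=2v_i-1$, and let $H$ be the union of the blocks. We prove $U\sim\rot_HU$ by induction on $m$.

\step1 Suppose $\sum u_i<a$ and $\sum v_i<a$. Since $a\le a_2$, there is a window consisting of a proper, possibly empty, final part of $F'$, the arc $f_0\cdots f_m$, and a non-empty initial part of $F''$. Its chord $c$ has both ends on $T_0$. The ear now borders two faces, so it can be flipped. Neither of its ends passes over $c$, and the result is $\rot_HU+c$.

\step2 By symmetry we may now assume $\sum u_i\ge a$. Call a flip \emph{local} if it moves no edge of $H$. The operation $\rot_H$ is induced by a homeomorphism of the cut surface, so it takes local flips to local flips. Hence the property $G\approx\rot_HG$ is invariant under admissible local flips.

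Choose $j$ with $u_1+\dots+u_{j-1}<a\le u_1+\dots+u_j$. Suppose the second inequality is strict. The window starting with $f_0$ then ends inside $L_j$, after at least two of its sides. With its chord $c$ added, $f_0,\dots,f_{j-1}$ is a necklace between the two faces. Flip it forward twice and delete $c$. The end of $f_{j-1}$ has advanced by two sides along $L_j$. So $u_j$ drops by one, while $u_1,\dots,u_{j-1}$ are unchanged. Repeating this, we reach $u_1+\dots+u_j=a$.

\step3 Now take the window $f_0\cdots f_j$. The necklace $Q=\{f_0,\dots,f_j\}$ runs alongside a single side of the rest of the map. By local flips we can move it alongside any side. The rest of the map has the shorter ear $P=\{c,f_{j+1},\dots,f_m\}$.

Choose an edge $r$ vanishing on a facet of $W(T_0)$, such that the forward flip of $P$ moves neither end across a side of $r$. Such an edge exists. In (D), the block $T_0$ is non-bipartite with even faces, so it has positive genus and $W(T_0)$ has at least three facets. In (C), the ends of $P$ cross a black-to-white side of $F'$ and a white-to-black side of $F''$. Vary the weights along the cycle $\partial F'$ until some edge between the two faces vanishes, choosing the direction in which its side in $F'$ is white-to-black.

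Move $Q$ alongside $r$, and call the result $G$. Since $r$ can be made thin, it is a chord of $G$. The ear $P$ of $G-r$ can be flipped by induction. By the choice of $r$, flipping $P$, restoring $r$ and flipping $Q$ once gives exactly $\rot_HG$.
\end{proof}

\subsection{Removing an edge}
If $e$ is deletable in $U$, then $B=U-e$ has genus $g-1$ and two faces $F',F''$, which $e$ joins. The next lemma lets us deform $B$ as a surface in its own right.

\begin{lemma}\label{lem:lift}
Let $B'$ be obtained from $B$ by flipping a chord or, if the faces have even length, any admissible necklace. In (D) assume $g\ge2$. Then $U\sim B'+e'$ for some edge $e'$ joining the two faces.
\end{lemma}
\begin{proof}
We treat the forward flip, the other being its mirror image. Call a corner of $B$ \emph{blocked} if it directly follows a side of the necklace. Flips of $e$ move its ends $x\in F'$ and $y\in F''$ around the faces. We first arrange that $x$ is on $T_0$ and that neither end is blocked.

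If the necklace does not border $F''$, any unblocked $x$ on $T_0$ works, and symmetrically for $F'$. Suppose it borders both faces. In (C), take $x$ black. Then $y$ is white, whereas the blocked corners are white in $F'$ and black in $F''$. In (D), one window of $T_0$ has at least two sides, say the one in $F'$. It contains two consecutive unblocked corners, and for one of these choices of $x$ the corner $y$ is unblocked too.

If $y$ is on $T_0$, the necklace is an ear of $U$, and we flip it by Proposition \ref{prop:ear}. Suppose $y$ is a white corner of $T_i$ with $i\ge1$. Then $f_0,\dots,f_{i-1}$ is an ear of $U$. After its flip it meets $T_i$ at a black corner, so $f_i,\dots,f_m$ is an ear. Flip this too. If $y$ is black, reverse the order. No end passes over $e$, and the result is $B'+e$.
\end{proof}

A \emph{handle} is a pair $(e,c)$ with $e$ deletable in $U$ and $c$ a chord of $U-e$. Its \emph{base} is the one-face map $T=U-e-c$. The roles of $e$ and $c$ are symmetric. For an edge between $F'$ and $F''$, measure $k$ starting from its side in $F'$. If an edge $f$ of $T$ has one side in each window of $c$, counting sides gives
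\begin{equation}\label{eq:k}
k_U(f)\equiv k_U(c)+k_T(f)+2\pmod{\gcd(|F'|,|F''|)} .
\end{equation}
Flips of $c$ do not change $k_U(c)$, and flips of $e$ do not change it modulo this gcd.

\begin{lemma}\label{lem:handle}
Let $e$ be deletable in $U$, and put $h=\gcd(k(e),2d)$.
\begin{enumerate}
\item Number the corners of $F'$ and $F''$ in boundary order. The class of $B+e$ depends only on $y-x$ modulo $h$.
\item For a handle $(e,c)$, put $\kappa=\gcd(k(e),k(c),2d)$. Without changing the class or the base, we can make $k(c)=\kappa$ and make $k(e)$ any positive multiple of $\kappa$ below $2N-2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). A flip sends $(x,y)$ to $(x+1,y+1)$. Take a window made of $i$ sides of $F'$, a side of $e$, and $2a-i$ sides of $F''$. The exchange sends $(x,y)$ to $(x-i,y+2a-i)$. Finally, $\gcd(|F'|,|F''|,2a)=h$.

(2). With suitable origins, $k(c)=x-y+1$, where $0\le x<|F'|$ and $0\le-y<|F''|$. By (1), we can replace $k(c)$ by any number in $[1,2N-3]$ congruent to it modulo $h$. Alternate the roles of $e$ and $c$, as in the Euclidean algorithm.
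\end{proof}

Two edges of $U$ are \emph{interlaced} if their sides alternate around the face.

\begin{lemma}\label{lem:even}
Let $g\ge1$ in (C) and $g\ge2$ in (D).
\begin{enumerate}
\item In (D), suppose $U$ has $s\ge2$. For each parity, the class of $U$ contains a map with an even deletable edge interlaced with an edge of that parity.
\item In (D), every class contains a map with $s<g$.
\item Every class contains a map with an even deletable edge.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Take $e_1,e_2$ from Lemma \ref{lem:cut}(2). If they are interlaced, they form a handle with $\kappa$ odd. Make $k(e)=2\kappa$ and $k(c)=\kappa$. Then the even edge $e$ is interlaced with the odd edge $c$. The base is non-bipartite, so it has an odd edge $f$. Flip $c$ until the sides of $f$ lie in different windows. By \eqref{eq:k}, $f$ is then even in $U$, and it is interlaced with $e$.

Otherwise $U-e_1-e_2$ has faces $A_1,A_2,A_3$, where $e_1$ joins $A_1$ to $A_2$ and $e_2$ joins $A_2$ to $A_3$. Only $A_2$ has even length. By symmetry, some edge $f$ borders $A_2$ and $A_3$. Flip $e_1$ repeatedly. While one of its ends travels around $A_3$, the face $A_2$ is a face of $U-e_2$. During this time $e_2$ is even and interlaced with $f$. The parity of $f$ changes when that end passes it.

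(2). This is clear if $s=1$. Otherwise (1) gives two interlaced even edges. Their dual loops miss the equator and meet once, so $Y$ has positive genus.

(3). In (C), take a shortest cycle. If it has length two, its edges are deletable. Otherwise follow it, passing black vertices on the left and white vertices on the right. By minimality no edge is crossed twice. This transversal is non-separating because $U$ has one face. Apply Lemma \ref{lem:twist} and Proposition \ref{prop:ear}. In (D), use (2) and Lemma \ref{lem:cut}(1).
\end{proof}

\section{Surfaces with two zeros}\label{sec:two}

In the first two subsections, $g\ge2$ in (C) and $g\ge3$ in (D). Fix a class. Let $2\rho$ be the least even length of a face of $U-e$, over all $U$ in the class and all deletable $e$. By Lemmas \ref{lem:merge} and \ref{lem:lift}, there is a handle $(e,c)$ with $k(e)=2\rho$.

For any such handle, Lemma \ref{lem:handle} and minimality show that $\kappa=2\rho$, or that $\kappa=\rho$ is odd. In particular $\rho\mid d$.

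If $\rho\ge2$, all of Section \ref{sec:def} applies to the base $T$, with chords cutting off $2\rho-1$ sides. Denote the resulting relation by $\sim'$. By Lemma \ref{lem:lift}, every $T'\sim'T$ is the base of such a handle in our class. Thus we may assume that $T$ has an even deletable edge $r$.

\subsection{Hyperelliptic components}
Consider case (C) with $a_1=a_2$. Let $\sigma$ be the half-turn of the $2N$ sides of $U$. Call $U$ \emph{hyperelliptic} if $\sigma$ is an automorphism and $w_{\sigma f}=w_f$ on $W(U)$ for all $f$. Then $\sigma$ exchanges the colors and acts as $-1$ on homology. So the surfaces of $U+c$ have a hyperelliptic involution that swaps the zeros and negates the associated $1$-form.

The existence of such an involution is a closed condition. It is also open. Indeed, the invariant relative classes are spanned by sums of loops around two paired poles, and their periods vanish on all nearby surfaces. So it holds on a whole component, which we call \emph{hyperelliptic}, and the pairing of the poles is constant there. In such a component every deletable edge is \emph{antipodal}, meaning that $\sigma$ swaps its two sides. Hence $\rho=a$.

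\begin{lemma}\label{lem:hyp}
In (C), a class with $\rho=a_1=a_2$ is hyperelliptic.
\end{lemma}
\begin{proof}
All deletable edges are antipodal, and $\rho\ge2$. Call $e,c,r$ \emph{free}, and let $B_0=U-e-c-r$. A flip of a free edge moves it past one pair $\{t,\sigma t\}$ of sides and preserves all such pairs. So $\sigma$ acts on the corners of $B_0$, and each free edge can independently be made to join any corner $x$ to $\sigma x$.

Let $t$ be a side of a non-antipodal edge $f$, and let $f'$ be the edge of $\sigma t$. Put two free edges at the two ends of $t$. Together with $f$ and $f'$ they form a closed walk of length four, along which we can lower $w_f$ and $w_{f'}$ together. Neither $f$ nor $f'$ is deletable, so $w_f=w_{f'}$ on $W(U)$.

It follows that there is a function $\chi$ on $V$ that changes along $f$ and $f'$ and along no other edge. Up to a constant and scaling it is determined by $B_0$. The third free edge can be anywhere, so $\chi(\sigma x)=\chi(x)$ for every corner $x$. Thus $\sigma$ permutes the four sides of $f$ and $f'$, and $\sigma\bar t=\overline{\sigma t}$. The same function shows that $w_f=w_{f'}$ for all positions of the free edges.
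\end{proof}

\begin{proposition}\label{prop:hyp}
Each weight-preserving bijection between black and white poles belongs to exactly one hyperelliptic component.
\end{proposition}
\begin{proof}
Let $e$ be deletable in a hyperelliptic $U$. Then $Z=(U-e)/\sigma$ is a feasible plane tree on the pairs of poles. It has $2g$ \emph{legs}, the halves of the antipodal edges. Conversely, such a tree with a further leg $e$ determines $U$. Flips move $e$ to every corner.

Since $\sigma$ reverses necklaces, a facet of $W(Z)$ is given by a path of vanishing edges through blocks without legs. Each end of the path is a vanishing leg or lies on an \emph{end block}, which has legs. A \emph{shift} moves an end of the path to another corner of its end block. Shifts preserve the class. To shift by one corner, put $e$ just ahead of that end, flip the path, move $e$ out of the way, and flip back.

We show that shifts connect all feasible trees with the given vertices and $2g$ labeled legs. This is clear for one vertex, and we use induction.

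Fix a leg $\lambda$ at a vertex $v$, with positive weight at an extreme point $\Phi$ of $W(Z)$. For any facet through $\Phi$, the vertex $v$ lies in an end block. Keep the weights of $\Phi$ on that block and take interior weights on the others. Shifting the path to $v$ and giving it a small flux lowers $w_\lambda$. Shifting it instead to a neighbor $u$ with $w_{uv}(\Phi)>0$ raises $w_\lambda$. We can also transfer weight to $\lambda$ from other legs at $v$. There are finitely many trees, so both $w_\lambda=0$ and $w_\lambda=b_v$ can be reached.

At an extreme point with $w_\lambda=0$, choose a facet on which $w_\lambda$ is not identically zero. Shift its path to $v$. The path can take over the weight of $\lambda$, so $\lambda$ is deletable and can be shifted to a heaviest vertex $v_1$.

Now reach $w_\lambda=b_{v_1}$. Near this point $W(Z)$ is a product over the other branches at $v_1$, so each branch contains the path of a facet through the point. Shift such paths into one fixed branch that contains a vertex. Each shift moves a leg there, so eventually $v_1$ carries only $\lambda$ and one edge. Replace this edge, $v_1$ and $\lambda$ by a single leg. As $v_1$ is heaviest, the polytope is unchanged, and shifts of the smaller tree lift. This completes the induction. The reverse replacement proves existence.
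\end{proof}

\subsection{Producing a quadrilateral}

\begin{proposition}\label{prop:four}
Every class in (D), and every non-hyperelliptic class in (C), contains a map with a deletable edge $e$ such that $k(e)=4$.
\end{proposition}
\begin{proof}
If $\rho\le2$, use Lemma \ref{lem:handle}. Suppose $\rho\ge3$. If an edge $f$ of $T$ is a chord of $T+c$, then $(e,f)$ is also a handle. By \eqref{eq:k} and the two possible values of $\kappa$,
\begin{equation}\label{eq:div}
k_T(f)+2\text{ is divisible by }\rho,\text{ and by }2\rho\text{ if it is even.}
\end{equation}
This applies to every deletable edge of $T$. So the faces $E',E''$ of $T-r$ have lengths congruent to $-2$ modulo $2\rho$. Let $E''$ be the longer one.

By the first paragraph of the proof of Lemma \ref{lem:merge}, and by Lemma \ref{lem:lift}, we may assume that $T-r$ has a necklace between $E'$ and $E''$. Let $f=f_0$, with tail on $T_0$. Apply Lemma \ref{lem:handle}(1) to $\sim'$. We can put the $E'$-end of $r$ at the tail of $f$, and its $E''$-end $t$ sides beyond the head of $f$, for some $1\le t\le2\rho-2$. Then $k_T(f)=|E''|-t$.

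\step1 \emph{The number $t$ is even.} This is automatic in (C). In (D), suppose $t$ is odd. Flip $r$ once, so that its $E'$-end is at the head of $f$ and its $E''$-end is $t-1$ sides beyond it. Each end is now white or lies on $T_0$. So $r$ can supply the flux to the rest of the necklace, and $f$ is deletable, with $k_T(f)=t$.

By \eqref{eq:div}, $t=\rho-2$, which is coprime to $2\rho-2$. By Lemma \ref{lem:handle}(1), all positions of $f$ are equivalent. Move its tail across the adjacent side of $T_0$ in $E'$. Then $r$ is still deletable and $k_T(r)=|E'|-1$, contradicting \eqref{eq:div}.

\step2 \emph{Suppose $N-1\ge3\rho$.} Since $|E'|+|E''|=2N-6$, we have $|E''|\ge4\rho-2$. Take the window formed by the side of $f$ in $E''$ and the $2\rho-2$ sides of $E''$ beyond its tail. It does not reach the end of $r$. Its chord $c$ ends at the head of $f$.

If $c$ starts on $T_0$, it can carry the flux of $f$. Otherwise it starts at a black corner of some $T_l$, and $r$ goes from $T_0$ to a white corner of some $T_j$ with $1\le j\le l$. Then the directed cycles $T_1\cdots T_lT_1$ and $T_0T_j\cdots T_mT_0$ cover $c$, $r$ and $f_1,\dots,f_m$. In both cases $f$ is a chord of $T+c$. Now \eqref{eq:div} gives $2\rho\mid t$, which is impossible.

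\step3 There remains the case $\rho=a_1=a_2$. In (C), apply Lemma \ref{lem:hyp}. In (D), we claim that all edges of $T$ interlaced with an even deletable edge $r$ are even. Otherwise, twist until such an odd edge vanishes, carrying $r$ along by Lemma \ref{lem:carry}. This gives a necklace with $t$ odd, against Step 1. Lemma \ref{lem:even}(1) now shows that $T$ has $s=1$.

Suppose $\kappa=\rho$ is odd. Make $k(e)=\rho$, and flip $c$ until its window consists of a side of $r$ and $\rho-2$ sides of $E''$. Then $(e,r)$ is a handle with base $T+c-r$, and we can restore $k(e)=2\rho$. In the new base, one end of $r$ has in effect moved by an odd number of sides. So the edges between $E'$ and $E''$ have become odd, contradicting the claim.

Suppose $\kappa=2\rho$. Then $U$ also has $s=1$, and its cut surface $Y$ has genus $g-1\ge2$. By case (C) and Lemma \ref{lem:cut}(1), $\rho\ge3$ forces $Y$ to be hyperelliptic. Its two caps have equal weight, so the poles in $V$ fall into pairs of equal weight. This contradicts (D).
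\end{proof}

\subsection{A cone point of angle $4\pi$}
In case (C), the extreme points of the transportation polytope with margins $b_v$ are the feasible forests $\Phi$ on $V$. A \emph{ring} on $\Phi$ is a map obtained by joining its trees into a necklace. It has one cycle and two faces. Adding an edge from one face to the other gives a one-face map of genus one. Adding handles then gives every higher genus.

\begin{proposition}\label{prop:simple}
Let $a_1=1$, with $g\ge1$ in (C) and $g\ge2$ in (D). Then all one-face maps are equivalent.
\end{proposition}
\begin{proof}
\step1 \emph{Case (C) with $g=1$.} By Lemma \ref{lem:handle}(1), each ring determines one class. An exchange moves an end of any ear by two sides around its face of $T_0$.

Let $U$ contain a feasible forest $\Phi$. Take a facet of the polygon $W(U)$ through $\Phi$, and an edge $r\notin\Phi$ of its block $T_0$. The edge $r$ borders both faces of $T_0$, so we can move the ends of the ear to the ends of $r$. Then deleting $r$ leaves a ring on $\Phi$. So $U$ lies in the class of such a ring.

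All rings on $\Phi$ give the same class, by the following three moves.
\begin{itemize}
\item To move one end of a necklace edge to another corner of the same color in its tree, add the new edge and delete the old one. The fixed end has a corner in each face, so the new edge can be made to join the two faces.
\item To move a tree edge to other corners at the same two vertices, first bring the ends of the necklace to those corners. Then add a parallel edge joining the two faces, and delete the old edge.
\item To move a tree within the cyclic order, bypass it by an edge joining the two faces. It now lies on an ear, which can replace any necklace edge as above.
\end{itemize}

If $\Phi$ and $\Phi'$ are adjacent extreme points, then $\Phi'\setminus\Phi$ is a directed cycle through some trees of $\Phi$. Unless this already gives a ring, omit one edge of the cycle and complete the remaining path to a ring, attached at the endpoints of the omitted edge. The omitted edge can then be added so that it joins the two faces. So some $U$ contains both $\Phi$ and $\Phi'$. The graph of a polytope is connected, and the claim follows.

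\step2 \emph{Case (C) with $g\ge2$.} Here $a_1\ne a_2$, so Proposition \ref{prop:four} gives $k(e)=4$. By induction on $g$ and Lemma \ref{lem:lift}, we may take $U-e$ to be one fixed map. Since $d=1$, all positions of $e$ are equivalent.

\step3 \emph{Case (D).} By Lemma \ref{lem:even}(2), assume $s<g$. By (C), the cut surface $Y$ may be replaced by any other with the same data. Let $w,w'$ be the caps of an essential circle. If the equator has another circle, $Y$ has a third white pole $v$.

We may choose $Y$ so that the two white corners of its quadrilateral face are at $w$ and $v$. Indeed, let a necklace edge of a ring end at $w$. Add an edge to $v$ that starts next to it and joins the two faces. Add handles at other corners, and cut off a window containing these two consecutive sides.

Now slide the zero of order one across the equator. This joins the circles around $w$ and $v$ into one. The signs stay connected, because the zero enters the region next to $w'$, which contains the other zero. So the number of circles drops and $s$ does not increase. We end with a single circle. Then all poles in $V$ are black, both caps have weight $\frac12\sum b_v$, and (C) gives uniqueness.
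\end{proof}

\section{Component counting}\label{sec:count}

We return to the data of Theorem \ref{thm:main}. The set $V$ consists of the non-integer cone points and $K$ poles of weight $1$, and $M=M_E$. The dimensions follow from Section \ref{sec:pre}, since forgetting the foliation is generically finite in positive genus \cite[Section 5]{LX}.

\subsection{Integer cone points at poles}

\begin{lemma}\label{lem:pole}
Consider the foliated surfaces whose non-integer cone points are poles. The regular ones meet each component of this space in a non-empty connected set.
\end{lemma}
\begin{proof}
Suppose an integer cone point is a pole. On all nearby surfaces, it has a neighborhood that is a cyclic cover of a fixed round disk, branched at one point. Moving the branch value, as in the splitting of \cite{LX}, shows that the space is locally a product with a disk, up to finite symmetry. The cone point is a pole only over the center. Removing the center does not disconnect the disk.
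\end{proof}

\subsection{The strict dihedral case}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
There is no sign vector, so we are in case (D) and every dihedral surface is strict. Half-integer zeros come in even number, so there are none. By Lemma \ref{lem:pole} and Corollary \ref{cor:two}, it suffices to treat two zeros.

We first construct a one-face map $T$ of genus $g-1$ with an odd deletable edge. Arrange $V$ on a path in increasing order of weight, and attach a loop bounding a monogon at each end. This graph is feasible, with a small weight on the first loop. Join the first monogon to the outer face by an edge, and add $g-3$ handles in the resulting face. Finally, join the second monogon to that face by an edge $r$. Then $k_T(r)=1$. Adding a handle and chords to $T$ shows that the moduli space is non-empty.

Let $B=T+c$ have a quadrilateral face. By Propositions \ref{prop:four} and \ref{prop:simple} and Lemma \ref{lem:lift}, every class contains some $B+e$. By Lemma \ref{lem:handle}, this class depends only on $k(c)$ modulo $h=\gcd(4,2d)$.

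Let $l$ be the length of the larger face of $T-r$, which is odd. Flip $c$ until it covers a side of $r$ and two sides of that face, and then exchange the roles of $c$ and $r$. This moves an end of $r$ by two sides. By \eqref{eq:k}, it adds an odd constant to the value of $k$ on the chord, modulo $h$. After $l$ such steps and some flips of the chord, we are back at $B$, and $k(c)$ has changed by an odd constant. Since $h$ divides $4$, repeating this loop reaches every residue. So there is one class.
\end{proof}

\subsection{The co-axial case}
Suppose all $a_j$ are even. Then $|V|$ is even. Order the poles and join consecutive pairs by tubes. The meridian vector field extends over a tube between poles of opposite colors. For equal colors, let it turn by $+\pi$ on the way from the first pole to the second. All zeros of the resulting field have even index. So the winding number plus one is a quadratic form $q$ on the mod $2$ homology of the new surface \cite{Jo}. Its Arf invariant is the \emph{parity}. It is locally constant and is unchanged by splitting a zero into zeros of even order.

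\begin{lemma}\label{lem:parity}
Suppose all orders are even.
\begin{enumerate}
\item If $k(e)=4$, moving an end of $e$ by two sides changes the parity.
\item If the first two poles have the same color, swapping their labels changes the parity.
\end{enumerate}
\end{lemma}
\begin{proof}
Each operation changes the field by one full turn across an annulus with core $\gamma$. This adds intersection with $\gamma$ to $q$, so it adds $q(\gamma)$ to the Arf invariant. In (1), $\gamma$ runs around the quadrilateral and has winding number $\pm2$. In (2), it runs around the tube and has winding number $0$. In both cases $q(\gamma)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
The colors of the non-integer cone points form a locally constant sign vector, and $K_\pm$ count the smooth poles of each color. Rings show that every sign vector occurs. Fix one, and keep all poles labeled for now.

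Let $M=2$. Fix a two-face map $B$ of genus $g-1$ with a quadrilateral face. By Propositions \ref{prop:four} and \ref{prop:simple} and Lemma \ref{lem:lift}, every non-hyperelliptic class contains some $B+e$. By Lemmas \ref{lem:handle}(1) and \ref{lem:parity}(1), these maps form one class if $d$ is odd and two classes if $d$ is even.

In a hyperelliptic class, deletable edges have $k(e)=N-1$. So the maps $B+e$ are non-hyperelliptic unless $a_1=a_2=2$. That exception means $g=2$ with two poles. There $\rho\le2$ in every class, so there are two classes in all, and exactly one is hyperelliptic. In every case Proposition \ref{prop:hyp} counts the hyperelliptic classes.

Let $M\ge3$. Choose $i$ with $2a_i\ne\sum a_j$, and with $a_i$ odd if some order is odd. This is possible, since at most one index violates the first condition, and then the number of odd orders is even. Corollary \ref{cor:two} gives one class if some order is odd. Otherwise it gives at most two, and the parity shows that there are two.

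Next forget the labels of the smooth poles. By Lemma \ref{lem:parity}(2), two classes of opposite parity are identified exactly when $K_+\ge2$ or $K_-\ge2$. The bijections of Proposition \ref{prop:hyp} reduce to the pairings of the theorem. By Lemma \ref{lem:pole}, including the non-regular surfaces does not change the count.

Finally forget the ordered axis. This is a proper map. Modulo reversal of the axis, its fibers are points or, for trivial monodromy, projective planes. So the components of $\MC$ are those found above modulo reversal. Reversal sends $\epsilon$ to $-\epsilon$, and so acts freely on components if $M_N>0$. If $M_N=0$, it preserves each component, because it preserves hyperellipticity and, for two poles, the parity.
\end{proof}

\end{document}
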